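# Critical height, chaos and an exponential law for tunneling in a Lorenz-like wave-particle model

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walking droplet and its waves form an active wave-particle entity (WPE) that can cross barriers unpredictably. For a Lorenz-like model of this process, Xu and Valani numerically found sensitive barrier crossing, smoothly varying transmission, and a largest crossable height that stays finite at infinite memory. We study the same model analytically and prove three results. (i) The largest crossable Gaussian barrier of width $W$ is given by an explicit stall force, with relative error $O(W^{-2/3})$ uniformly in the memory. It grows linearly with memory. (ii) For any barrier and all sufficiently high memories, including infinite memory, the WPE can perform any prescribed sequence of hops. Hence no finite ceiling exists at infinite memory, and the common boundary of transmission and reflection has positive Hausdorff dimension. (iii) On a ramp just below the stall force, at high memory, transmission decays exponentially with ramp length, with a limiting exponent given in closed form.

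## I. Introduction

Active particles sustain their motion by drawing on an external source of energy. A droplet bouncing on a vibrated bath does so through the waves left by its earlier impacts [1]. The resulting WPE has a memory of its path and reproduces several effects familiar from quantum mechanics [2]. In one dimension and with a sinusoidal wave form, its trajectory equation [3] reduces to the Lorenz equations [4].

One such effect is tunneling. Experiments [5] and hydrodynamic simulations [6] show unpredictable crossing, with a probability that falls exponentially with barrier width. Hubert *et al.* [7] obtained crossing statistics from a memoryless model with random initial conditions. Xu and Valani [8] simulated the Lorenz-like model with a Gaussian barrier. They found striped and intermingled basins of transmission and reflection, and concluded that the crossable height remains finite at infinite memory. Visweswaran and Valani [9] recently simulated arrays of barriers and observed approximately exponential attenuation in disordered ones. To our knowledge, no crossing threshold, fractal boundary or transmission law has been proved for this model. In this paper we prove one of each.

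We build on several earlier ideas. Steady walking against a constant force was studied in Ref. [10]. A cycle in which the WPE builds a wave, falls into a trough and erases the wave was described numerically in Ref. [11], following the jittering modes of Ref. [12]. Its free-space counterpart underlies asymptotic studies of the Lorenz equations [13]. Shooting arguments for Lorenz chaos are due to Hastings and Troy and to Chen [14]. Lyapunov functions of the type in Lemma 1 are familiar from the theory of induction motors [15].

Section II presents the model, and Sec. III treats its steady states on a slope. We study the dynamics of barrier crossing in Sec. IV and its statistics in Sec. V, and conclude in Sec. VI.

## II. Theoretical model

Let $x$ be the particle position, $X$ its velocity, $Y$ the wave force and $Z$ the wave height at the particle. With wave amplitude $R>0$, memory $\tau$ and $\varepsilon=1/\tau$, the model of Ref. [8] is

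$$
\dot x=X,\qquad \dot X=Y-X-V'(x),\qquad \dot Y=XZ-\varepsilon Y,\qquad \dot Z=R-XY-\varepsilon Z. \tag{1}
$$

Infinite memory means $\varepsilon=0$. The Gaussian barrier and its maximum slope are

$$
V(x)=\tfrac12HW^2e^{-(x-x_b)^2/W^2},\qquad F_m=\frac{HW}{\sqrt{2e}}.
$$

Except in Sec. V B, we follow Ref. [8] and start with no wave field:

$$
(x,X,Y,Z)(0)=(x_0,X_0,0,0),\qquad 0\le X_0\le3\sqrt R. \tag{2}
$$

A trajectory *crosses* the barrier if $x(t)>x_b$ at some time. Crossing is an open condition on $(x_0,X_0)$.

The variable $\psi=Z+iY$ and the energy $E=X^2/2+V+Z$ obey

$$
\dot\psi=R+(iX-\varepsilon)\psi,\qquad \dot E=R-X^2-\varepsilon Z. \tag{3}
$$

Thus (2) implies $|\psi|\le R\min(t,\tau)$.

## III. Equilibrium states and their stability

Let $\varepsilon>0$ and $R\tau^2>1$. On a uniform slope $V'=F$, the steady states satisfy

$$
\psi=\frac{R}{\varepsilon-iX},\qquad F=g(X):=\frac{RX}{X^2+\varepsilon^2}-X .
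$$

Define $s\in(0,1)$ by $R\tau^2=(1+s^2)^2/(1-s^2)$, and put

$$
n=1+s^2,\qquad u=\varepsilon s,\qquad \beta=\frac{2sR\tau}{n^2},\qquad F_*=\frac{2s^3R\tau}{n^2}. \tag{4}
$$

Expanding both sides verifies that

$$
g(X)-F_*=-\frac{(X+\beta)(X-u)^2}{X^2+\varepsilon^2}.
$$

So $F_*=g(u)=\max_{X\ge0}g$ is the *stall force*, and $R\tau/2-\varepsilon\le F_*\le R\tau/2$. At $F=F_*$ there are exactly two steady states: an uphill state $z_*$ with $X=u$ and a downhill state $z_-$ with $X=-\beta$.

The characteristic polynomial of a steady state is

$$
\lambda^3+(1+2\varepsilon)\lambda^2+(X^2+\varepsilon^2+2\varepsilon-Z)\lambda-(X^2+\varepsilon^2)g'(X). \tag{5}
$$

At $z_*$ its roots are $0$, $\lambda_*$ and $-1-2\varepsilon-\lambda_*$, where

$$
\lambda_*=\sqrt{R\tau/n+\tfrac14-\varepsilon-u^2}-\tfrac12-\varepsilon . \tag{6}
$$

The following identity shows that $F_*$ also controls unsteady motion.

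**Lemma 1.** *Put $\xi=X+\beta$, $\zeta+i\eta=\psi-\varepsilon(1-is)^2$ and*

$$
L=\frac{\xi^2}{2}+\frac{\tau}{2n}(\zeta^2+\eta^2).
$$

*Then, for any potential,*

$$
\dot L=-\Big(\xi-\frac{\eta+s\zeta}{n}\Big)^2-\frac{(\zeta-s\eta)^2}{n^2}-\xi\,(V'-F_*). \tag{7}
$$

*Proof.* By (4), $(\varepsilon+i\beta)\,\varepsilon(1-is)^2=R$ and $\beta-2\varepsilon s=F_*$. Hence (1) and (3) give

$$
\dot\xi=\eta-\xi-(V'-F_*),\qquad
\frac{d}{dt}\frac{\zeta^2+\eta^2}{2}=-\varepsilon(\zeta^2+\eta^2)+\varepsilon\xi\,[2s\zeta+(1-s^2)\eta].
$$

Combine these using $n(\zeta^2+\eta^2)=(\eta+s\zeta)^2+(\zeta-s\eta)^2$. ∎

## IV. Dynamics of barrier crossing

### A. The largest crossable barrier

**Theorem 1.** *Fix $r_0>1$. Let $\tau\ge1$ be finite, $R\tau^2\ge r_0$ and $W\ge1$, and put $H_*=\sqrt{2e}\,F_*/W$.*

*(a) Suppose $H<H_*/(1+\sqrt2/(eW))$. For any $v>0$ and all $x_0$ sufficiently far to the left, some $X_0\in(0,v)$ gives a crossing.*

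*(b) There is $C$, depending only on $r_0$, such that if $H>H_*(1+CW^{-2/3})$, then no trajectory (2) with $x_0\le x_b-2W$ crosses.*

Let $H_c$ be the supremum of the values of $H$ that can be crossed from arbitrarily far away. The theorem gives

$$
H_c=\frac{\sqrt{2e}\,F_*}{W}\left[1+O(W^{-2/3})\right]. \tag{8}
$$

For fixed $R$ and $W$, $H_c$ therefore lies between two positive multiples of $\tau$. As $\tau$ and $W$ tend to infinity in any manner, $H_c\sim\sqrt{e/2}\,R\tau/W$.

*Proof of (a).* We shoot within the strip $0\le X\le u$. Since $V_2:=\max V''=2\sqrt2F_m/(eW)$, the hypothesis reads $F_m+V_2/2<F_*$. Differentiating (1) gives

$$
\ddot X+(1+\varepsilon)\dot X=(Z-V''-\varepsilon)X-\varepsilon V'. \tag{9}
$$

*Step 1: the upper edge.* In the strip, $M=Z+X^2/2$ satisfies

$$
\dot M\ge R-(1-\varepsilon/2)u^2-uF_m-\varepsilon M .
$$

Hence $Z\ge Z_\infty-O(e^{-\varepsilon t})$ uniformly in the initial data, with $Z_\infty=\tau(R-u^2-uF_m)$. As $s/n\le1/2$,

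$$
(Z_\infty-V_2-\varepsilon)u-\varepsilon F_m=\varepsilon n\,(F_*-F_m-sV_2/n)>0 .
$$

So after some fixed time $t_1$, an orbit that has stayed in the strip has $(Z-V_2-\varepsilon)u-\varepsilon F_m$ bounded below by a positive constant. By (9), $X=u$ and $\dot X=0$ then imply $\ddot X>0$. A first arrival at $X=u$ after $t_1$ is therefore transversal. The same estimates hold for $V\equiv0$.

*Step 2: an orbit that leaves through the upper edge.* First take $V\equiv0$. Choose $X_1\in(0,v)$ so small that every $X_0\in[0,X_1]$ gives $|X|<u/2$ and $Z\ge0$ on $[0,t_1]$.

For $X_0=X_1$, the inequalities $X>0$ and $Y\ge0$ persist while $Z\ge0$. After $t_1$, Step 1 keeps $Z$ above $k$ by a fixed margin, for some $k>\varepsilon$. Since

$$
\frac{d}{dt}(Y+kX)=(k-\varepsilon)Y+(Z-k)X,
$$

$Y+kX$ grows exponentially, so $X$ reaches $u$. By continuous dependence, for the Gaussian with $x_0$ far enough to the left, no $X_0\in[0,X_1]$ reaches $u$ before $t_1$, and $X_1$ still leaves the strip through $u$.

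*Step 3: shooting.* Suppose that no $X_0\in(0,X_1]$ crosses. Then a first zero of $X$ is transversal. Indeed, if $X=\dot X=0$ with $x<x_b$, then (9) gives $\ddot X<0$, which is impossible at a first zero. If $x=x_b$, the state lies on the invariant line $x=x_b$, $X=Y=0$, which is also impossible.

The sets of $X_0\in(0,X_1]$ that first leave through $0$ and through $u$ are thus open and disjoint. The first contains all small $X_0$, because $\dot X(0)=-X_0-V'(x_0)$. The second contains $X_1$. A boundary point $X^*$ of the second set therefore has $0<X<u$ forever.

On this orbit $x$ increases to a limit. Since $\dot X$ is bounded, $X\to0$, and then $Y\to0$. Thus $V'$ vanishes at the limit, which must be $x_b$. Orbits of the second set with $X_0\to X^*$ consequently reach $X=u$ at positions tending to $x_b$. Their accelerations are uniformly bounded, so they then advance a further fixed distance and cross. This is a contradiction. ∎

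*Proof of (b).* Here $c,C>0$ depend only on $r_0$. By (4), both $\beta$ and $F_*$ lie between $cR\tau$ and $R\tau$.

Write $F_m=F_*+2\Delta$ with $\Delta=\theta R\tau>0$, and put

$$
x_2=x_b-W/\sqrt2,\qquad x_1=x_2-W\sqrt{\min(\theta,1)/5}.
$$

For $y\ge0$,

$$
V'(x_2-Wy)=F_m(1+\sqrt2y)e^{-\sqrt2y-y^2}\ge F_m(1-2y^2).
$$

With $F_*\le R\tau/2$, this gives $V'\ge F_*+\Delta$ on $[x_1,x_2]$.

Suppose an orbit first reaches $x_2$ at time $t_2$. Until then $V'\ge0$, so $X\le\max(X_0,R\tau)\le3R\tau$. Define

$$
\Gamma(x)=\int_{-\infty}^x(V'-F_*)_+\,dx,\qquad \mu=\frac{3R}{\beta\Delta}\le\frac{C}{\theta R\tau^2},\qquad \Phi=E+\mu(L+\Gamma).
$$

Equations (3) and (7) give

$$
\dot\Phi\le2R-X^2-\mu\beta(V'-F_*)_++\mu\xi(F_*-V')_+ . \tag{10}
$$

The right side is negative when $x\in[x_1,x_2]$.

Consider a time $t\le t_2$ at which $\dot\Phi\ge0$. Then $x<x_1$, and (10) gives $X^2\le CR(1+1/\theta)$. Also $|X|\le3R\tau$, since either $X\ge-\beta$, or $\xi<0$ and $X^2\le2R$. Hence $L\le CR^2\tau^3$ and

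$$
\Phi\le V(x_1)+\mu\Gamma(x_1)+CR\tau(1+1/\theta).
$$

The same bound holds at $t=0$, so it holds for the maximum of $\Phi$ on $[0,t_2]$. On the other hand, $\Phi(t_2)\ge V(x_2)+\mu\Gamma(x_1)-R\tau$. Therefore

$$
cR\tau(1+\theta)W\sqrt{\min(\theta,1)}\le V(x_2)-V(x_1)\le CR\tau(1+1/\theta).
$$

For $W\ge1$ this forces $\theta\le CW^{-2/3}$, which proves (b). ∎

### B. Barrier crossing at high and infinite memory

We now allow any $C^3$ potential with $|V'|,|V''|,|V'''|\le B$. This includes every Gaussian barrier and the arrays of Ref. [9].

**Theorem 2.** *Given $R,B,v>0$, there are $\tau_0,\nu,T_*>0$ with the following properties. Let $\tau_0\le\tau\le\infty$ and $|V'(x_0)|+|V''(x_0)|\le\nu$.*

*(a) For every sequence of signs $\sigma_1=+1,\sigma_2,\sigma_3,\dots$, there are $X_0\in(0,v)$ and times $t_j$ such that $t_1\le T_*$, $|x(t_1)-x_0|\le0.1$, and*

$$
1\le t_{j+1}-t_j\le T_*,\qquad |x(t_{j+1})-x(t_j)-\sigma_j\pi|\le0.1 .
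$$

*Also $|x(t)-x(t_j)|\le7$ on $[t_j,t_{j+1}]$.*

*(b) The values of $X_0$ for which $x\to+\infty$ and those for which $x\to-\infty$ have a common boundary of positive Hausdorff dimension.*

The mechanism is that a particle balanced on a crest builds a wave much stronger than the barrier. It then falls into a neighboring trough and oscillates there. The phase of this oscillation selects the next hop.

In this subsection $c,C>0$ depend only on $R$ and $B$. Put

$$
U=\dot X,\qquad Q=Z-V''(x),\qquad P=Q+X^2/2,\qquad G=V'+V'''.
$$

Then (1) gives

$$
\dot U=-U+QX-\varepsilon Y,\qquad \dot P=R-X^2-GX-\varepsilon Z. \tag{11}
$$

Fix $\delta\in(0,0.01]$ with $\delta^2+2B\delta\le R/4$. When $|X|\le\delta$ and $|\varepsilon Z|\le R/4$, we have $R/2\le\dot P\le3R/2$.

A *launch* of direction $\sigma=\pm1$ and strength $a$ is a state with $X=\sigma\delta$, $P=a$ and $0\le\sigma U\le\sqrt a$.

**Lemma 2 (hopping).** *Let $\varepsilon=0$, and start from a launch of sufficiently large strength $a$. Then $P(2a^{1/3})<-1$, and $P$ next reaches $3$, transversally, at a time $T\le Ca$. Moreover:*

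1. *On $[0,T]$, $|x-x(0)|\le6.5$ and $|X|+|Y|+|Z|\le Ca$. Also $x(T)-x(0)\to\sigma\pi$ uniformly as $a\to\infty$.*
2. *$e^{-Ca}\le|X(T)|+|U(T)|\le e^{-ca}$.*
3. *The number of zeros of $X$ on $[0,T]$ lies between $ca^{3/2}$ and $Ca^{3/2}$.*

*Proof.* By reflection, take $\sigma=1$. Write $\psi=\rho e^{i\varphi}$, so that $\dot\rho=R\cos\varphi$ and $\dot\varphi=X-R\sin\varphi/\rho$. Initially $\rho=a+O(1)$ and $\varphi=O(a^{-1/2})$. Put $t_0=a^{1/3}$. On $[0,2t_0]$,

$$
\rho=a+O(t_0),\qquad \varphi(t)=x(t)-x(0)+O(a^{-1/2}). \tag{12}
$$

The energy deficit below the crest, $d=\rho(1-\cos\varphi)-X^2/2$, satisfies $d(0)=O(1)$ and

$$
\dot d=X^2+XV'-R(1-\cos\varphi),\qquad\text{so}\qquad \tfrac12X^2-C\le\dot d\le2X^2+C. \tag{13}
$$

Since $d\le2\rho$, it follows that $X^2\le Ca$ on $[0,2t_0]$ and $\int_0^{2t_0}X^2dt\le Ca$.

*Capture.* While $|\varphi|\le1$ we have $Q>0$, so $U\ge0$ and $X\ge\delta$. Thus $\varphi$ reaches $1$ in bounded time.

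While $X>0$ and $\varphi\le\pi$, we have $\int X^2dt=\int X\,dx\le C\sqrt a$, so $d\le C\sqrt a$. The definition of $d$ then gives $X\ge c\sqrt a$ for $1\le\varphi\le\pi$. Hence $\varphi$ reaches $\pi$ at a bounded time $t'$, with $\int_0^{t'}X^2dt\ge c\sqrt a$.

By (13), $d\ge c\sqrt a$ throughout $[t',2t_0]$. So $w=\varphi-\pi$ obeys $|w|\le\pi-ca^{-1/4}$ there.

*Descent.* We have

$$
\frac{d}{dt}(wX)=X^2-\rho\,w\sin w+O(1+|X|).
$$

Integrating gives $\int_{t'}^{t_0}(X^2+\rho\,w\sin w)\,dt\le Ca$. At some time $t''\le t_0$, the integrand is therefore at most $Ca^{2/3}$. If $|w|\ge\pi/2$ there, it would be at least $ca^{3/4}$. So at $t''$,

$$
w=O(a^{-1/6}),\qquad X=O(a^{1/3}),\qquad U=O(a^{5/6}),\qquad P=-a+O(a^{2/3}).
$$

*Decay.* Put $p=-P$ and $N=U^2+XU+X^2/2+pX^2+X^4/4$. By (11),

$$
\dot N=-U^2-(p+R-GX-X^2/2)X^2 .
$$

As long as $p\ge1$ and $X^2+2B|X|\le p/2$, this gives

$$
\tfrac12U^2+pX^2\le N\le3(U^2+pX^2),\qquad -CN\le\dot N\le-N/6. \tag{14}
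$$

We have $N(t'')\le Ca^{5/3}$. While $p\ge a/2$, (14) gives $X^2\le Ca^{2/3}e^{-(t-t'')/6}$. The conditions for (14) therefore persist, and

$$
p=a-R(t-t'')+O(a^{2/3}).
$$

This stage lasts a time of order $a$, after which $N\le e^{-ca}$. The conditions then persist until $p=1$. The passage from $P=-1$ to $P=3$ takes bounded time and changes $|X|+|U|$ by a bounded factor. This proves the statements about $T$ and the upper bound in item 2.

For the lower bound, $|Q|\le Ca$ implies $|\frac{d}{dt}\ln(aX^2+U^2)|\le C\sqrt a$ on $[0,t'']$. So $N(t'')\ge\exp(-Ca^{5/6})$, and (14) applies from then on.

On $[t'',2t_0]$ we have $Y=O(a^{5/6})$ and $Z\sim-a$, so $w\to0$. Also $\int_{2t_0}^T|X|\,dt\to0$. With (12), this proves item 1.

Finally, $f=Xe^{t/2}$ solves $\ddot f=(Q+1/4)f$. Here $Q\ge-Ca$ throughout, and $Q\le-a/2$ for a time at least $ca$. Sturm comparison gives item 3. ∎

Fix $K>1$ with $cK^{3/2}>C+1$, for the constants in item 3. Let $A$ be large and put $m=\exp(-A^{5/4})$. We take $\varepsilon$ sufficiently small *after* choosing $A$. In particular, $|\varepsilon Y|,|\varepsilon Z|\le e^{-A^2}$ on the bounded regions used below.

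Call a state *ready* if $P=3$ and $|X|+|U|\le\delta/2$. It *leans* in direction $\sigma$ if $\sigma X\ge m$ and $\sigma(X+U)\ge m$. Its *waiting stage* lasts until $|X|=\delta$ or $P=KA+1$.

**Lemma 3 (waiting).**

1. *A waiting stage lasts at most $CKA$ and displaces the particle by at most $3\delta$.*
2. *An exit through $X=\sigma\delta$ is transversal, and $\sigma X\ge-\delta/2$ before it. If $P\ge A$ at the exit, the exit is a launch.*
3. *A state leaning in direction $\sigma$ exits through $\sigma\delta$ with $P<A$.*
4. *Consider a continuous path of ready states. Suppose that one end leans in direction $\sigma$, and the other does not exit through $\sigma\delta$ with $P<KA+1$. Then a closed subinterval of the path produces launches of direction $\sigma$. These vary continuously, and their strengths lie in $[A,KA]$ and attain both endpoints.*

*Proof.* During the stage, $\dot P\ge R/2$ and $Q\ge2$, and (11) gives $|U|\le CKA$. This bounds the duration. By (11), $X$ has no interior maximum above $m$ and no interior minimum below $-m$.

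On the stage $[t_s,t_e]$, put

$$
h=\delta e^{-(t_e-t)/2}+\delta e^{-2(t-t_s)}+m .
$$

Then $\ddot h+\dot h\le Qh-2m$, and $|X|\le h$ at both ends. The maximum principle gives $|X|\le h$ throughout. Integrating proves item 1.

At $X=\sigma\delta$ with $U=0$, we would have $\sigma\dot U>0$, which is impossible at a first exit. The bound $\sigma X\ge-\delta/2$ follows from the absence of interior extrema. Suppose the exit has $P=a\ge A$. By the mean value theorem, $|U|\le2\delta\sqrt a$ at some point of the preceding time interval of length $a^{-1/2}$. Integrating (11) gives $|U|\le4\delta\sqrt a$ at the exit. This proves item 2.

For item 3, take $\sigma=1$ and put $S=X+U$. Then $\dot X=S-X$ and $\dot S=QX-\varepsilon Y$, so $X,S\ge m$ persists. For $A/2\le P\le A$ we have $\dot S\ge AX/4$. With $k=\sqrt A/3$, this gives

$$
\frac{d}{dt}(S+kX)\ge k(S+kX).
$$

Traversing this range of $P$ takes time at least $A/(3R)$. It would make $S+kX\ge m\exp(cA^{3/2})$, contradicting $|U|\le CKA$.

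For item 4, the parameters that exit through $\sigma\delta$ with $P<KA+1$ form an open set, on which the exit is continuous. Move from the leaning end to the first parameter outside this set. The exit value of $P$ starts below $A$. It tends to $KA+1$, since otherwise transversality would place the limiting parameter in the set. The intermediate value theorem gives the subinterval. ∎

*Proof of Theorem 2(a).* We construct nested closed intervals $J_\omega\subset(0,v)$, indexed by finite words $\omega=\sigma_1\dots\sigma_j$. On $J_\omega$, the first $j$ launches have the prescribed directions. The last launch varies continuously with $X_0$, with strengths filling $[A,KA]$.

*First launch.* Take $\varepsilon=0$, and temporarily replace $Y(0),Z(0)$ by $V'(x_0),V''(x_0)$. For $X_0=0$ the particle stays at rest, with $P=Rt$.

Fix a small $r<v$. Every $X_0\in[0,r]$ reaches $P=3$ in bounded time, with $|X|+|U|\le Cr$. On the way, $\dot Q=R-X(U+X+G)\ge R/2$. For $X_0=r$ we have $Q(0)=S(0)=0$, so the equations for $X$ and $S$ give $X,S\ge cr$ on arrival. Choose $A$ so large that $2m<cr$.

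We thus have a path of ready states. One end leans to the right, and the other stays in $|X|<\delta$ until $P=KA+1$. By Gronwall's inequality, these properties persist for the initial data (2) when $\varepsilon$ and $\nu$ are small. Lemma 3 gives $J_+$.

*Induction.* Given $J_\omega$, evolve its last launches with $\varepsilon=0$ to the time $T$ of Lemma 2. The angle $\vartheta$ defined by $(X,U)\propto(\sin\vartheta,\cos\vartheta)$ passes multiples of $\pi$ only upward. So $\vartheta(T)-\vartheta(0)$ equals $\pi$ times the number of zeros of $X$, up to a bounded error.

By the choice of $K$, $\vartheta(T)$ varies by at least $\pi A^{3/2}-O(1)$ across $J_\omega$. The curve $(X(T),U(T))$ thus winds many times around the origin. Its distance from the origin lies between $e^{-CKA}$ and $e^{-cA}$.

These orbit segments have bounded duration and bounded $(X,Y,Z)$. The Lipschitz constants of (1) are uniform in $x$, and $P=3$ is reached transversally. Hence, for all $\varepsilon$ below a threshold independent of $\omega$, the true curve is continuous and lies within $e^{-A^2}$ of this one. It consists of ready states and meets both halves of the axis $U=0$ with $|X|\ge m$.

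These two points lean in opposite directions. Lemma 3 gives disjoint intervals $J_{\omega+},J_{\omega-}\subset J_\omega$.

For a given sequence, choose $X_0\in\bigcap_jJ_{\sigma_1\dots\sigma_j}$ and let $t_j$ be the launch times. The stated bounds follow from the first items of Lemmas 2 and 3. ∎

*Proof of Theorem 2(b).* We claim that there is $\Lambda$ such that

$$
\operatorname{dist}(J_{\omega+},J_{\omega-})\ge e^{-\Lambda j}\quad\text{for all words }\omega\text{ of length }j. \tag{15}
$$

Take $y\in J_{\omega+}$ and $y'\in J_{\omega-}$ closer than this. Suppose $y$ makes its $(j+1)$th launch no later than $y'$, at time $t\le(j+1)T_*$. The other case is symmetric. If $\Lambda$ is large, Gronwall's inequality keeps every orbit from the segment between $y$ and $y'$ within $\delta/4$ of the orbit of $y$, in both $X$ and $P$, up to time $t$.

The time $\hat t$ at which the waiting stage after the $j$th launch begins is continuous on $J_\omega$. At time $\hat t(y)+1/R<t$, the orbit of $y$ has $P\ge7/2$. So $\hat t$ cannot take this value on the segment, and $\hat t(y')<t$.

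The orbit of $y'$ is therefore in its waiting stage at time $t$, and Lemma 3 gives $X\le\delta/2$ for it. But the orbit of $y$ has $X=\delta$. This contradiction proves (15).

Give the space of sign sequences the metric $2^{-j}$, where $j$ is the length of the common prefix. It has Hausdorff dimension one. By (15), the map from initial velocities in the nested intersections to their sequences is Hölder with exponent $\ln2/\Lambda$.

The intersections are disjoint intervals, so all but countably many are single points. These points form a set of dimension at least $\ln2/\Lambda$. Each is a limit of velocities whose sequences are eventually $+1$, and also of velocities whose sequences are eventually $-1$. ∎

## V. Statistics of barrier crossing

### A. Transmission across a Gaussian barrier

Reference [8] calls a trajectory that meets the barrier transmitted or reflected according to its side at a final time $t_{\rm end}$.

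**Corollary.** *Fix any $R,H,W>0$. For all sufficiently large $\tau$, including $\tau=\infty$, and all $x_0$ far enough to the left, the following hold for all large $t_{\rm end}$. Transmission and reflection each occur on a nonempty open set of initial data (2). As $X_0$ varies, they alternate at least $e^{ct_{\rm end}}$ times, for some $c>0$.*

*Proof.* Fix a prefix of plus signs that carries the particle over the barrier. Append any word of length $j=\lfloor c't_{\rm end}\rfloor$, and then only plus signs or only minus signs. At least $t_{\rm end}/T_*-1$ hops occur by $t_{\rm end}$. For small $c'$, the two continuations therefore end on opposite sides of the barrier. Thus each of $2^j$ disjoint intervals contains both outcomes, and both are open conditions. ∎

So at infinite memory every height is crossed with positive probability, given a sufficiently distant start and enough time. This corrects the conclusion of Ref. [8] without contradicting its data. For $\varepsilon=0$, (3) shows that crossing by time $t_{\rm end}$ requires

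$$
V(x_b)\le V(x_0)+X_0^2/2+2Rt_{\rm end}.
$$

A simulation of fixed duration must therefore find a ceiling, and a finite sample can miss rare crossings below it.

### B. Transmission probability as a function of barrier length

Consider a barrier whose rising side is a ramp, with $V'=F$ on $[0,\ell]$. Here we specify the ensemble at the foot of the ramp. At $x=0$, let $(X,Y,Z)$ have a fixed, bounded, compactly supported density that is bounded away from zero near $z_*$. Let $\Pr(\ell)$ be the probability of reaching $x=\ell$ without leaving the ramp through $x=0$.

**Theorem 3.** *Let $\tau<\infty$, $R\tau^2>1$ and $\lambda_*>0$ in (6). Put $\kappa=\lambda_*/u$.*

*(a) If $F>F_*$, then $\Pr(\ell)=0$ for all large $\ell$.*

*(b) For every $\gamma>0$ there is $F_1<F_*$ such that, for each $F\in(F_1,F_*)$ and all large $\ell$,*

$$
e^{-(\kappa+\gamma)\ell}\le\Pr(\ell)\le e^{-(\kappa-\gamma)\ell}.
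$$

The hypothesis $\lambda_*>0$ holds at high memory, where $\kappa\sim\sqrt{R\tau^3/2}$.

*Proof.* By (7), $L+(F-F_*)x$ is nonincreasing when $F>F_*$. Since $L\ge0$, this proves (a).

For (b), consider the autonomous system for $(X,Y,Z)$ with $V'=F$. By (1) and (3), its orbits from the support of the density are bounded uniformly for $F$ near $F_*$.

*Localization.* At $F=F_*$, $L$ is nonincreasing. If $\dot L$ vanishes along an orbit, then $\zeta=s\eta$ and $\xi=\eta$, so $\dot\xi=0$ and the orbit is a steady state. By LaSalle's principle, the limit sets of bounded orbits consist of $z_*$ or $z_-$.

The minimum $z_-$ of $L$ is asymptotically stable, and hence stable under small perturbations of the vector field. So it has an open neighborhood $\mathcal N$ such that, for $F$ near $F_*$, orbits entering $\mathcal N$ have $X<0$ forever. Let $t_e\le\infty$ be the first entrance time.

For every open neighborhood $\mathcal U$ of $z_*$, there is $T$ such that, for $F$ near $F_*$, each orbit from the support lies in $\mathcal U$ for $T\le t\le t_e-T$. Otherwise, time shifts and compactness would produce a bounded complete orbit at $F=F_*$ that avoids $\mathcal N$ and has a point outside $\mathcal U$. Both of its limit sets would be $z_*$. Then $L$ would be constant along it and the orbit would be $z_*$ itself, a contradiction.

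*Upper bound.* Fix a small $\gamma'>0$. Use eigenvector coordinates at $z_*$, with the first coordinate belonging to $\lambda_*$. Choose $\mathcal U$ to be a box on which $|X-u|<\gamma'$ and the Jacobian matrix is within $\gamma'$ of its diagonal value at $z_*$.

For the difference $(\delta_1,\delta_\perp)$ of two orbits in $\mathcal U$, the cone $|\delta_\perp|\le|\delta_1|$ is invariant. Inside it, $|\delta_1|$ grows at rate at least $\lambda_*-2\gamma'$. So the states that remain in $\mathcal U$ for time $t$ meet each line in the first coordinate direction in a set of diameter $O(e^{-(\lambda_*-2\gamma')t})$. By Fubini's theorem, their volume obeys the same bound.

An orbit that reaches $\ell$ does so by time $t_e$. It must therefore stay in $\mathcal U$ from time $T$ for a duration at least $\ell/(u+\gamma')-O(1)$. The time-$T$ map has constant Jacobian determinant, so

$$
\Pr(\ell)\le C\exp\!\Big[-\frac{\lambda_*-2\gamma'}{u+\gamma'}\,\ell\Big].
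$$

*Lower bound.* For $F$ slightly below $F_*$, there is a steady state near $z_*$ with $X<u$ and $g'(X)>0$. By (5), the product of its eigenvalues is positive. One is near $\lambda_*$ and one is near $-1-2\varepsilon-\lambda_*$, so the third is negative. This state therefore has a two-dimensional stable manifold.

Orbits in $\mathcal U$ separate at rate at most $\lambda_*+\gamma'$. Hence all states within $ce^{-(\lambda_*+\gamma')t}$ of a small piece of the local stable manifold stay in $\mathcal U$ for time $t$. Their probability is at least a constant times this distance. They have $X>u-\gamma'$, so they reach $\ell$ by $t=\ell/(u-\gamma')$. Taking $\gamma'$ small proves (b). ∎

## VI. Conclusions

We have given an analytical theory of barrier crossing in the Lorenz-like WPE model. The largest crossable barrier is set by the stall force $F_*$ and grows linearly with memory. At infinite memory there is no largest barrier. The sensitivity seen in simulations is present for every barrier at high enough memory, with exponentially many basin stripes and a fractal boundary. On a ramp near the stall force, the deterministic dynamics give an exponential tunneling law. Its exponent is the instability rate of uphill walking divided by the uphill speed.

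These results have limits. Theorem 1 concerns passage over the summit, and neither it nor Theorem 2 shows that crossing is likely. The threshold $\tau_0$ is not explicit, so Theorem 2 does not certify the intermingled basins simulated at $\tau=3.6$ in Ref. [8]. Theorem 3 uses an ensemble prescribed at the foot of the ramp. The corresponding law for a Gaussian barrier with no initial wave field remains open, as does the extension to spatially decaying waves.
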